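\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\hecke}{\mathcal{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The growth of $B$-cohomology and the smallest resolutions
of quantised Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
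We determine the rate of growth of the rational cohomology of a Borel subgroup
of a reductive group, in every positive characteristic~$p$. Its total dimension
in weights of height at most $N$ is
$\exp\bigl((a+o(1))(\log N)^2/(2\log p)\bigr)$, where $a$ is the largest
dimension of a commutative subgroup of the unipotent radical. The same law
governs the extensions between Weyl modules and between simple modules. We use
this to find the asymptotic size of the smallest characteristic-free
resolutions of quantised Weyl modules by tensor products of divided powers. For
a partition of $r$ into $n$ parts, with $n$ fixed,
$r^{(\lfloor n^2/4\rfloor/2+o(1))\log_2 r}$ summands always suffice, and this
many are necessary whenever the smallest part is $r^{1-o(1)}$. The exponentially
large complexes of Boltje and Maisch can be reduced to the same size.
\end{abstract}

\section{Introduction}

Akin and Buchsbaum~\cite{AB} showed that every Weyl module for the general
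linear group has a finite resolution, defined over the integers, by direct sums
of tensor products of divided powers. Explicit resolutions of this kind were
found by Santana and Yudin~\cite{SY}. Donkin, Santana and Yudin~\cite{DSY}
carried the construction over to quantised Schur algebras, and deduced that the
complexes of Boltje and Maisch~\cite{BM} resolve the co-Specht modules. These
resolutions are induced from bar resolutions for the Borel-Schur algebra, and
they are very large. The aim of this paper is to find out how small a
characteristic-free resolution can be.

Let $n\ge 2$, let $R$ be a commutative ring and let $q\in R$ be a unit. For each
composition $\mu\in\Lambda(n,r)$ the quantised Schur algebra has a projective
module $S_{R,q}(n,r)\xi_\mu$, the $q$-analogue of a tensor product of divided
powers. If the terms of a bounded complex are finite direct sums of these
modules, we call the total number of summands its \emph{size}. For a partition
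$\lambda\in\Lambda^+(n,r)$ we write $\sigma_{R,q}(\lambda)$ for the least size
of a resolution of the Weyl module $W_\lambda$. A resolution over
$\Z=\zz[t,t^{-1}]$, with $q=t$, specialises to a resolution for every pair
$(R,q)$.

Over the rational numbers, with $q=1$, one has $\sigma(\lambda)\le n!$, by the
work of Akin~\cite{Akin} and Zelevinsky~\cite{Zel}. The resolutions of
\cite{SY} and~\cite{DSY} have size at least $2^{\lambda_2}$. We prove in
Theorem~\ref{main} that, for fixed $n$ and $r\to\infty$,
\begin{equation}\label{intro1}
 \log\sigma_{\Z,t}(\lambda)
 =\Bigl(\frac{\lfloor n^2/4\rfloor}{2\log 2}+o(1)\Bigr)(\log r)^2
\end{equation}
for all partitions with $\lambda_n=r^{1-o(1)}$, and that the right hand side is
an upper bound for every $\lambda$. In the original setting of Akin and
Buchsbaum, $R=\zz$ and $q=1$, the same formula holds for almost all partitions
in $\Lambda^+(n,r)$. It also holds for almost all partitions over a field of
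characteristic $p$, with $q=1$, once $\log 2$ is replaced by $\log p$.

Behind this lies a theorem on arbitrary reductive groups. The multiplicities in
the minimal resolution of a simple module for a Borel-Schur algebra are the
dimensions of the cohomology groups $H^i(B,\K_{-\gamma})$ of a Borel subgroup
$B=TU$. In characteristic zero these are given by the theorems of Bott and
Kostant, and the sum of all the dimensions is the order of the Weyl group. In
characteristic $p$ their determination is a long-standing open problem, see
\cite{AR} and \cite[Section~4]{Bendel}. We show in Theorem~\ref{growth} that,
for every reductive group and every prime $p$,
\begin{equation}\label{intro2}
 \log\sum_{\hgt\gamma\le N}\ \sum_{i\ge0}\dim H^i(B,\K_{-\gamma})
 =\Bigl(\frac{a}{2\log p}+o(1)\Bigr)(\log N)^2,
\end{equation}
where $a$ is the largest dimension of a commutative closed subgroup of $U$. Thus
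$a=\lfloor n^2/4\rfloor$ for $\GL_n$, and $a=36$ in type $E_8$. The same formula
gives the largest total dimension of the extension groups between two Weyl
modules, or two simple modules, with highest weights bounded by $N$,
Theorem~\ref{weylext}. These results are counterparts, for rational cohomology,
of Quillen's theorem~\cite{Quillen} that the growth of the cohomology of a finite
group is controlled by its elementary abelian subgroups.

For $\SL_2$ the cohomology of $B$ is known completely~\cite{CPSK}, and
\eqref{intro2} amounts to Mahler's estimate~\cite{Mahler} for the number of
partitions into powers of~$p$. Extensions between modules for $\SL_2$ were
computed by Parker~\cite{Parker}, and their dimensions were studied in
\cite{Stewart}, \cite{EHP} and~\cite{BLM}. In higher rank the results known to us
concern a fixed cohomological degree, see for example \cite{AR} and~\cite{BN}.
The standard spectral sequence \cite[I.9.14]{Jantzen} gives an upper bound of the
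form \eqref{intro2} with $\dim U$ in place of $a$. To obtain the true constant we
filter $U$ by Frobenius kernels in steps of a large height $s$. The theorems of
Friedlander, Suslin and Bendel~\cite{FS,SFB} then reduce the problem to showing
that the variety of infinitesimal one-parameter subgroups of height $s$ has
dimension at most $as+O(1)$, Proposition~\ref{dimV}. For $\GL_n$ and $p>3$ the
exact dimension of the corresponding variety of commuting matrices was found, for
large $s$, by Levy, Ngo and \v{S}ivic~\cite{LNS}. Our lower bound comes from
comparison with a commutative subgroup. Comparisons of a similar kind, for the
Steenrod algebra, appear in~\cite{Burklund}.

To pass to the ring $\Z$ we need a bound for the quantum Borel subgroup which is
uniform in the field and in $q$, Corollary~\ref{uniform}. We also bound the
length of the resolutions: the quantised Borel-Schur algebra of degree $r$ has
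global dimension at most $2r-1$, with equality for $n>r$, over every field and
for every $q$, Corollary~\ref{gldim}. The global dimension of the Schur algebra
itself depends on the characteristic~\cite{Totaro}.

We determine only the leading terms in \eqref{intro1} and \eqref{intro2}, and
when $\lambda_n$ is much smaller than $r$ we obtain only upper and lower bounds.
The small resolutions are produced from those of~\cite{DSY} by homotopy
equivalences, and we do not give closed formulas for their differentials.

The paper is arranged as follows. Sections 2 to 4 deal with reductive groups.
Sections 5 and 6 treat the quantum general linear group and its Borel subgroup.
In Section 7 we construct the small resolutions and prove that they are optimal,
and in Section 8 we apply the construction to Hecke algebras.

\section{Weights and generating functions}

The dimension of a graded vector space always means the sum of the dimensions of
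its components. For power series $f$ and $g$ we write $f\ll g$ if each
coefficient of $f$ is at most the corresponding coefficient of $g$.

In Sections 2 to 4 the field $\K$ is algebraically closed of characteristic
$p>0$, and $G$ is a connected reductive group over $\K$ which is not a torus. We
follow the conventions of~\cite{Jantzen}. Thus $T$ is a maximal torus, $W$ is the
Weyl group, $\Phi^+$ is the set of positive roots, and $B=TU$ is the Borel
subgroup whose roots are negative. We write $\K_\nu$ for the one dimensional
$B$-module of weight $\nu$, and $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$
for the Weyl, induced and simple modules of highest weight $\lambda$. Constants
in these sections may depend on $G$ and $p$, unless we say otherwise.

Let $Q^+$ be the set of sums of positive roots and let $\hgt$ be the height
function. We write $P(\gamma)$ for the number of ways of expressing $\gamma$ as a
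sum of positive roots. This is the multiplicity of the weight $\gamma$ in
$\K[U]$, and
\[
 P(x):=\sum_{\gamma\in Q^+}P(\gamma)x^{\hgt\gamma}
 =\prod_{\alpha\in\Phi^+}(1-x^{\hgt\alpha})^{-1}.
\]
We set
\[
 h(\gamma)=\dim H^*(U,\K)_\gamma=\dim H^*(B,\K_{-\gamma})
 =\dim\Ext^*_B(\K_\gamma,\K).
\]
The normalised Hochschild complex of $U$ shows that $h(\gamma)$ is finite, that
$h(0)=1$, and that $h(\gamma)=0$ unless $\gamma\in Q^+$. We put
\[
 H(x)=\sum_{\gamma\in Q^+}h(\gamma)x^{\hgt\gamma},\qquad
 b(N)=\sum_{\hgt\gamma\le N}h(\gamma).
\]
Here and below a sum over $\hgt\gamma\le N$ is taken over elements of $Q^+$. The
number of its terms is bounded by a polynomial in $N$.

\begin{lemma}\label{count}
Let $f$ be a power series with non-negative coefficients such that $f(0)=1$ and
$f(x)\le C(1-x)^{-d}$ for $0\le x<1$. Let $m\ge2$ be an integer. Then the sum of
the coefficients of $x^0,\dots,x^N$ in $\prod_{j\ge0}f(x^{m^j})$ is at most
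\[
 \exp\Bigl(\frac{d}{2\log m}(\log N)^2+O(\log N)\Bigr),
\]
where the implied constant depends only on $C$ and $d$.
\end{lemma}

\begin{proof}
The sum is at most $e$ times the value of the product at $x=e^{-1/N}$. If
$m^j\le N$ then $1-x^{m^j}\ge m^j/(2N)$, so the $j$th factor is at most
$C(2N/m^j)^d$. There are at most $1+\log_2N$ such $j$, and
\[
 \sum_{m^j\le N}(\log N-j\log m)\le\frac{(\log N)^2}{2\log m}+\log N .
\]
For the remaining $j$ the numbers $x^{m^j}$ are at most
$e^{-1},e^{-2},e^{-4},\dots$. By convexity $f(y)\le1+2^{d+1}Cy$ for
$0\le y\le 1/2$, so the product of the remaining factors is bounded.
\end{proof}

We shall pass from $B$ to $G$ by means of the $G$-module
\[
 Y_N=\bigoplus_{\hgt\gamma\le N}\ \bigoplus_{j\ge0}R^j\ind_B^G\K_{-\gamma}.
\]

\begin{lemma}\label{YN}
The dimension of $Y_N$ is bounded by a polynomial in $N$. Each weight of $Y_N$
lies in the convex hull of $-W\gamma$, for some $\gamma\in Q^+$ with
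$\hgt\gamma\le N$. In particular, for $G=\GL_n$, the entries of a weight of $Y_N$
have sum $0$ and absolute value at most $N$.
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the minimal parabolic subgroup of a simple root $\alpha$. Then
$R^*\ind_B^{P_\alpha}\K_\nu$ has dimension at most
$|\langle\nu,\alpha^\vee\rangle|+1$, and its weights lie on the segment joining
$\nu$ to $s_\alpha\nu$, see \cite[II.5.2]{Jantzen}. By \cite[II.14.15]{Jantzen},
the groups $R^j\ind_B^G\K_{-\gamma}$ may be computed on a Bott-Samelson variety
for the longest element of $W$, which is an iterated $\mathbb P^1$-bundle. The
Leray spectral sequences show that their total character is bounded by the result
of applying $|\Phi^+|$ functors $R^*\ind_B^{P_\alpha}$ in turn, each to all the
$B$-composition factors produced by the previous one. The weights stay in the
convex hull of $-W\gamma$, so each step multiplies the dimension by $O(N)$.
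\end{proof}

\section{Commutative subgroups and one-parameter subgroups}

Let $a$ be the largest dimension of a commutative closed subgroup of $U$. We fix
a closed embedding of $G$ in some $\GL_m$. The commutative unital subalgebras of
the matrix algebra $M_m(\K)$ form a closed subset $\mathcal Y$ of a finite union
of Grassmannians, and $T$ acts on the projective variety $\mathcal Y$ by
conjugation. For $\mathcal A\in\mathcal Y$ the scheme theoretic intersection
$C_{\mathcal A}=U\cap\mathcal A$ is a commutative subgroup scheme of $U$. Its
reduced part is a closed subgroup, so $\dim C_{\mathcal A}\le a$. The
$C_{\mathcal A}$ are the fibres of a closed subscheme $\mathcal C$ of
$\mathcal Y\times U$.

\begin{lemma}\label{Tstable}
There is a subset $\Psi$ of $\Phi^+$, with $a$ elements, such that the root
subgroups $U_{-\alpha}$, $\alpha\in\Psi$, commute with one another.
\end{lemma}

\begin{proof}
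The linear span of a commutative subgroup of dimension $a$ is an algebra
$\mathcal A$ with $\dim C_{\mathcal A}=a$. The set of all such $\mathcal A$ is
$T$-stable. It is closed, by semicontinuity of fibre dimension along the identity
section of $\mathcal C$. By Borel's fixed point theorem it contains a point
$\mathcal A$ fixed by $T$. The reduced identity component of $C_{\mathcal A}$ is
then a connected $T$-stable subgroup of $U$, so it is the product of the root
subgroups which it contains \cite[14.4]{Borel}.
\end{proof}

\begin{remark}\label{values}
For $\GL_n$ the set $\Psi$ consists of roots $\epsilon_i-\epsilon_j$, and no index
can occur both as an $i$ and as a $j$. Hence
$a=\max_k k(n-k)=\lfloor n^2/4\rfloor$. If $p>3$, or if the root system is simply
laced, then two root subgroups of $U$ commute precisely when the sum of the roots
is not a root. In these cases $a$ is the number computed by Malcev~\cite{Malcev}.
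\end{remark}

For an affine group scheme $C$ of finite type we write $C_s$ for the $s$th
Frobenius kernel and $V_s(C)=V_s(C_s)$ for the variety of homomorphisms
$(\Ga)_s\to C$. We use two fundamental results. The algebra $H^*(C_s,\K)$ is
finitely generated \cite[Theorem~1.1]{FS}, and the spectrum of its even part is
homeomorphic to $V_s(C)$, see \cite[Theorem~5.2]{SFB}.

\begin{proposition}\label{dimV}
There is a constant $c$ such that $\dim V_s(U)\le as+c$ for all $s\ge1$.
\end{proposition}

\begin{proof}
A point of $V_s(U)$ is a matrix polynomial
$\varphi(z)=\sum_{i<p^s}\varphi_iz^i$. Since
$\varphi(z)\varphi(z')=\varphi(z')\varphi(z)$, the matrices $\varphi_i$ commute.
So they lie in some $\mathcal A\in\mathcal Y$, and this says that
$\varphi\in V_s(C_{\mathcal A})$. Considering the two projections from the variety
of such pairs $(\mathcal A,\varphi)$, we obtain
\begin{equation}\label{fibres}
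 \dim V_s(U)\le\dim\mathcal Y+\max_{\mathcal A}\dim V_s(C_{\mathcal A}).
\end{equation}

Let $C=C_{\mathcal A}$. The finite group scheme $C_s$ is commutative and
unipotent, so $\K[C_s]^*$ is a commutative local Hopf algebra. As an algebra it
therefore has the form $\K[z_1,\dots,z_k]/(z_1^{p^{n_1}},\dots,z_k^{p^{n_k}})$,
with all $n_i\ge1$, see \cite[14.4]{Waterhouse}. Its cohomology has Krull
dimension $k$. Hence
\[
 \dim V_s(C)=k\le\log_p\dim\K[C_s].
\]
The augmentation ideal $\mathfrak m$ of $\K[C]$ is generated by $u=\dim U$
elements, so that $\K[C_s]$ is a quotient of $\K[C]/\mathfrak m^{up^s}$.

Only finitely many functions $j\mapsto\dim\K[C]/\mathfrak m^j$ arise as
$\mathcal A$ varies. Indeed, apply generic flatness to the graded algebra
associated with the ideal of the identity section of $\mathcal C$. This shows that
the function is constant on a non-empty open subset of $\mathcal Y$, and the
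assertion follows by Noetherian induction. Each of these functions is eventually
a polynomial of degree $\dim C\le a$. Hence there is a constant $D$, independent
of $\mathcal A$ and $s$, with $\dim\K[C_s]\le D(up^s)^a$. The result now follows
from~\eqref{fibres}.
\end{proof}

\section{The growth of $B$-cohomology}

We set
\[
 c_p=\frac{a}{2\log p}.
\]
We prove the lower bound first, with the coefficients which will be needed in
Section~7.

\begin{proposition}\label{lower}
There is a constant $C$ with the following property. Let $M$ be a non-zero finite
dimensional $G$-module, let $p^v$ be the largest power of $p$ dividing $\dim M$,
and let $N\ge3$. Then
\begin{align*}
 \dim\Ext^*_G(M,M\otimes Y_N)
 &\ge\sum_{\hgt\gamma\le N}\dim H^*(B,\End_\K(M)\otimes\K_{-\gamma})\\
 &\ge\exp\bigl(c_p(\log N)^2-C(v+\log\log N)\log N\bigr).
\end{align*}
\end{proposition}

\begin{proof}
The first inequality follows from the spectral sequence
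$H^i(G,R^j\ind_B^GX)\Rightarrow H^{i+j}(B,X)$ and the tensor identity. The sum is
at least $1$, so in proving the second we may assume that $N\ge p$.

Let $\Psi$ be as in Lemma~\ref{Tstable} and let
$A=\prod_{\alpha\in\Psi}U_{-\alpha}\cong\Ga^a$. Put $L=\lfloor\log_pN\rfloor$. By
\cite[I.4.27]{Jantzen} there are classes $y_{\alpha,j}\in H^2(A,\K)$ of weight
$p^j\alpha$, for $\alpha\in\Psi$ and $1\le j\le L$, whose restrictions generate a
polynomial subalgebra of $H^*(A_L,\K)$ over which $H^*(A_L,\K)$ is finite. The
image of this polynomial algebra in $\Ext^*_{A_L}(M,M)$ has Krull dimension equal
to the complexity $k$ of the $A_L$-module $M$. Now $\K[A_L]^*$ is isomorphic, as
an algebra, to the group algebra of an elementary abelian group of order $p^{aL}$.
So $M$ is free over a shifted subgroup of order $p^{aL-k}$, see
\cite[5.8]{Benson}, and therefore $k\ge aL-v$. It follows that there is a set $J$
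of the $y_{\alpha,j}$, omitting at most $v$ of them, such that the monomials in
$J$ have linearly independent images under
\[
 \theta\colon H^*(A,\K)\to H^*(A,\End_\K(M)).
\]

Let $g$ be the largest height of a root. A monomial in $J$ has height at most $N$
if the exponent of each $y_{\alpha,j}$ is at most $N/(agLp^j)$. The logarithm of
the number of such monomials is at least
\begin{multline}\label{monomials}
 a\sum_{j=1}^L(\log N-j\log p)-v\log N-aL\log(agL)\\
 \ge c_p(\log N)^2-O\bigl((v+\log\log N)\log N\bigr).
\end{multline}

It remains to compare $A$ with $B$. Let $\gamma\in Q^+$ and put
$X=\ind_{AT}^B\K_{-\gamma}$. The variety $B/AT\cong U/A$ is affine, so induction
from $AT$ to $B$ is exact. Hence the component of $\theta$ of weight $\gamma$ is
identified with the natural map
\[
 H^*(B,X)\to H^*(B,\End_\K(M)\otimes X).
\]
The weights of $X$ have the form $\beta-\gamma$, with $\beta\in Q^+$, and the
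multiplicity of $\beta-\gamma$ is at most $P(\beta)$. Let $X'$ be the sum of the
weight spaces of $X$ for the weights in $-Q^+$. This is a $B$-submodule, and
$H^*(B,X/X')=0$ because $h$ vanishes outside $Q^+$. Thus $H^*(B,X')=H^*(B,X)$, and
our map factors through $H^*(B,\End_\K(M)\otimes X')$. Its rank is therefore at
most
\[
 \sum_{0\le\beta\le\gamma}P(\beta)\dim H^*(B,\End_\K(M)\otimes\K_{\beta-\gamma}).
\]
Sum over $\hgt\gamma\le N$. We find that the number of monomials counted in
\eqref{monomials} is at most $\sum_{\hgt\beta\le N}P(\beta)$ times the sum in the
statement. As this factor is bounded by a polynomial in $N$, the proof is
complete.
\end{proof}

\begin{theorem}\label{growth}
As $N\to\infty$ we have $\log b(N)=(c_p+o(1))(\log N)^2$.
\end{theorem}

\begin{proof}
The lower bound is the case $M=\K$ of Proposition~\ref{lower}. For the upper bound
we fix $s\ge1$ and put
\[
 f_s(x)=\sum_{\gamma\in Q^+}\dim H^*(U_s,\K)_\gamma\,x^{\hgt\gamma}.
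\]
The algebra $H^*(U_s,\K)$ is finitely generated, and its component of height zero
is $\K$. So $f_s$ is a rational function, without poles in $|x|<1$, and its pole
at $x=1$ has order $\dim V_s(U)$. By Proposition~\ref{dimV} there is a constant
$C(s)$ with
\[
 f_s(x)\le C(s)(1-x)^{-as-c}\qquad(0\le x<1).
\]
We have the $T$-equivariant spectral sequence
\[
 H^i(U/U_s,H^j(U_s,\K))\Rightarrow H^{i+j}(U,\K).
\]
Each $H^j(U_s,\K)$ has a filtration by one dimensional $B/U_s$-modules. The
Frobenius morphism identifies $U/U_s$ with $U$, and multiplies weights by $p^s$.
Hence $H(x)\ll f_s(x)H(x^{p^s})$, and by iteration
\[
 H(x)\ll\prod_{j\ge0}f_s(x^{p^{sj}}).
\]
Lemma~\ref{count}, with $m=p^s$, now gives
\[
 \limsup_{N\to\infty}\frac{\log b(N)}{(\log N)^2}\le\frac{as+c}{2s\log p}.
\]
The left hand side does not depend on $s$, and we let $s\to\infty$.
\end{proof}

Let $X^+(N)$ be the set of dominant weights $\lambda$ such that
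$\langle\lambda,\alpha^\vee\rangle\le N$ for all simple roots $\alpha$.

\begin{theorem}\label{weylext}
The maximum, over $\lambda,\mu\in X^+(N)$, of each of the numbers
\[
 \dim\Ext^*_G(\Delta(\lambda),\Delta(\mu)),\quad
 \dim\Ext^*_G(\Delta(\lambda),L(\mu)),\quad
 \dim\Ext^*_G(L(\lambda),L(\mu))
\]
is $\exp\bigl((c_p+o(1))(\log N)^2\bigr)$.
\end{theorem}

\begin{proof}
Let $M$ and $M'$ be any two of the modules concerned. Their dimensions are bounded
by a polynomial in $N$, and the weights of $M^*\otimes M'$ which lie in the root
lattice have height $O(N)$. Since $\Ext^*_G(M,M')=H^*(B,M^*\otimes M')$, the upper
bounds follow from Theorem~\ref{growth}.

For the lower bounds put $N'=\lfloor N/(2p+3)\rfloor$, and choose $\gamma$ of
height at most $N'$ with $h(\gamma)$ as large as possible. By
Theorem~\ref{growth} we have $\log h(\gamma)=(c_p+o(1))(\log N)^2$. Choose $k$
with $N'<p^k\le pN'$, and set $\mu=p^k\cdot2\rho$ and $\lambda=\mu-\gamma$, where
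$2\rho$ is the sum of the positive roots. Then $\lambda,\mu\in X^+(N)$. The module
$L(\mu)$ is a $k$-fold Frobenius twist, so its weights other than $\mu$ have the
form $\mu-p^k\beta$ with $0\ne\beta\in Q^+$. None of these lies in $\lambda+Q^+$.
Therefore the composite of the $B$-module maps
$L(\mu)\to\nabla(\mu)\to\K_\mu$ induces an isomorphism on
$\Ext^*_B(-,\K_\lambda)$. By Kempf's vanishing theorem,
$\Ext^*_B(M,\K_\lambda)=\Ext^*_G(M,\nabla(\lambda))$ for every $G$-module $M$.
Hence
\[
 \dim\Ext^*_G(\nabla(\mu),\nabla(\lambda))
 \ge\dim\Ext^*_G(L(\mu),\nabla(\lambda))=h(\gamma).
\]
Contravariant duality gives the first two lower bounds. The third follows on
replacing $\Delta(\lambda)$ by a suitable composition factor. Its highest weight
lies in $X^+(CN)$, for a constant $C$, and rescaling $N$ by a constant does not
affect the estimate.
\end{proof}

\section{Extensions for the quantum Borel subgroup}

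From now on $n\ge2$ is fixed, $a=\lfloor n^2/4\rfloor$ and $c_p=a/(2\log p)$. For
a field $\K$ and a non-zero $q\in\K$, we write $G$ for the quantum general linear
group of degree $n$ of Dipper and Donkin~\cite{DD}, and $B$ for its negative Borel
subgroup. Our notation is that of~\cite{DSY}. The classical groups, obtained for
$q=1$, will be denoted by $\dot G$ and $\dot B$. The symbols $h$, $H$, $b$, $P$
and $Y_N$ of Section~2 now refer to $\dot G$. Note that $h(\gamma)$ depends only
on the characteristic of $\K$. We put
\[
 h_q(\gamma)=\dim\Ext^*_B(\K_\gamma,\K),\qquad
 b_q(N)=\sum_{\hgt\gamma\le N}h_q(\gamma).
\]
The Borel-Schur algebras $S^+=S^+_{\K,q}(n,r)$ and $S^-=S^-_{\K,q}(n,r)$ are
interchanged by an anti-automorphism of the Schur algebra. Together with
\cite[Corollary~5.4]{DSY} this gives, for $\lambda,\mu\in\Lambda(n,r)$,
\begin{equation}\label{compare}
 \Ext^i_{S^+}(\K_\lambda,\K_\mu)\cong\Ext^i_{S^-}(\K_\mu,\K_\lambda)
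 \cong\Ext^i_B(\K_\mu,\K_\lambda)\cong H^i(B,\K_{\lambda-\mu}).
\end{equation}
The total dimension of these groups is $h_q(\mu-\lambda)$.

For the rest of this section $\K$ has characteristic $p>0$ and $q$ is a root of
unity. We put $[k]=1+q+\dots+q^{k-1}$ and let $\ell\ge2$ be least with $[\ell]=0$.
Thus $q^\ell=1$, and $[k]=0$ if and only if $\ell$ divides $k$. There is a
Frobenius morphism $F\colon G\to\dot G$, whose comorphism takes the $(i,j)$
coordinate function to $c_{ij}^\ell$, and it restricts to a morphism
$B\to\dot B$, see \cite[Chapter~3]{Book}. For $q=1$ we have $\ell=p$ and $F$ is
the usual Frobenius morphism. We write $X^F$ for the pull-back of a module $X$.

Among the defining relations of $\K[G]$ are
\begin{equation}\label{relations}
 c_{ik}c_{il}=c_{il}c_{ik},\qquad
 c_{jk}c_{il}=qc_{il}c_{jk}\quad(i<j,\ k\le l).
\end{equation}
Let $E$ be the natural $G$-module, with basis $e_1,\dots,e_n$. For each $m$, the
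map $e_i\mapsto c_{mi}$ identifies the ordinary symmetric algebra $S(E)$, as a
$G$-module, with the subalgebra of $\K[G]$ generated by the $m$th row.

\begin{lemma}\label{derivative}
The linear map $\partial\colon S(E)\to E\otimes S(E)$ given by
\[
 \partial(e_1^{b_1}\cdots e_n^{b_n})=\sum_{i=1}^nq^{b_1+\dots+b_{i-1}}[b_i]\,
 e_i\otimes e_1^{b_1}\cdots e_i^{b_i-1}\cdots e_n^{b_n}
\]
is a $G$-module homomorphism.
\end{lemma}

\begin{proof}
Let $\delta$ be the comultiplication. For any linear form $\xi$, the map
$(\xi\otimes\mathrm{id})\delta$ is a $G$-module endomorphism of the space
$A(n,d)$ of polynomial functions of degree $d$. Let $\xi$ be the coefficient of
$c_{21}c_{22}^{d-1}$, in the basis of ordered monomials. If $i_1\le\dots\le i_d$
then, by~\eqref{relations}, this endomorphism takes $c_{2i_1}\cdots c_{2i_d}$ to
\[
 \sum_{k=1}^dc_{2i_1}\cdots c_{2i_{k-1}}c_{1i_k}c_{2i_{k+1}}\cdots c_{2i_d}
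 =\sum_{k=1}^dq^{k-1}c_{1i_k}\prod_{l\ne k}c_{2i_l}.
\]
We identify $S^d(E)$ with a submodule of $A(n,d)$ using the second row, and
$E\otimes S^{d-1}(E)$ with a submodule using the first and second rows. The map
then becomes $\partial$.
\end{proof}

Write $\bar c_{ij}$ for the image of $c_{ij}$ in $\K[B]$. Let $0\le j<m\le n$ and
$d\in\zz$. We define $D_m(j,d)$ to be the span of the monomials
\[
 \bar c_{m1}^{\,b_1}\cdots\bar c_{mm}^{\,b_m},\qquad
 b_1,\dots,b_{m-1}\ge0,\quad b_m\in\zz,
\]
of total degree $d$, in which $b_1,\dots,b_j$ are divisible by $\ell$. Let
$t_0<t_1<t_2<\cdots$ be the sequence $0,1,\ell,\ell+1,2\ell,2\ell+1,\dots$.

\begin{lemma}\label{periodic}
Each $D_m(j,d)$ is a $B$-submodule of $\K[B]$. For $1\le j<m$ there is an exact
sequence of $B$-modules
\[
 0\to D_m(j,d)\to X^0\to X^1\to\cdots,\qquad
 X^i=\K_{t_i\epsilon_j}\otimes D_m(j-1,d-t_i).
\]
\end{lemma}

\begin{proof}
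Let $E_j$ be the $B$-submodule of $E$ spanned by the $e_i$ with $i>j$. The algebra
$A_m$ generated by $\bar c_{m1},\dots,\bar c_{mm}$ is isomorphic to $S(E/E_m)$,
and $\partial$ induces a $B$-module map $A_m\to(E/E_m)\otimes A_m$. Let $A_m(j)$
be spanned by the monomials of $A_m$ in which $b_1,\dots,b_j$ are divisible by
$\ell$.

Suppose inductively that $A_m(j-1)$ is a submodule. By the formula for
$\partial$, its image lies in $(E_{j-1}/E_m)\otimes A_m(j-1)$. We project the
first factor onto $E_{j-1}/E_j=\K_{\epsilon_j}$ and obtain a $B$-module map
\[
 \partial_j\colon A_m(j-1)\to\K_{\epsilon_j}\otimes A_m(j-1).
\]
It multiplies a monomial by $[b_j]$ and lowers $b_j$ by one. Its kernel is
$A_m(j)$, which is therefore a submodule. Since $j<m$, the map $\partial_j$
commutes with right multiplication by the group-like element $\bar c_{mm}$. So we
may invert this element, and we obtain $B$-module maps
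\[
 \partial_j\colon D_m(j-1,d)\to\K_{\epsilon_j}\otimes D_m(j-1,d-1).
\]
As the maps $X^i\to X^{i+1}$ we take alternately $\partial_j$ and its iterate
$\partial_j^{\ell-1}$. The kernel of $\partial_j$ and the image of
$\partial_j^{\ell-1}$ are both spanned by the monomials with $b_j\equiv0$ modulo
$\ell$. The image of $\partial_j$ and the kernel of $\partial_j^{\ell-1}$ are both
spanned by those with $b_j\not\equiv-1$. Hence the sequence is exact.
\end{proof}

\begin{proposition}\label{quantumupper}
For every weight $\gamma$ we have
\[
 h_q(\gamma)\le\sum_{\nu\in Q^+}h(\nu)P(\gamma-\ell\nu).
\]
\end{proposition}

\begin{proof}
If $0\to X\to X^0\to X^1\to\cdots$ is an exact sequence of $B$-modules then the
hypercohomology spectral sequence gives
\begin{equation}\label{hyper}
 \dim\Ext^*_B(\K_\gamma,X)\le\sum_{i\ge0}\dim\Ext^*_B(\K_\gamma,X^i).
\end{equation}
For $\nu\in\zz^n$ let $I(\nu)=D_1(0,\nu_1)\otimes\dots\otimes D_n(0,\nu_n)$.
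Multiplication identifies the direct sum of these modules with $\K[B]$, so each is
injective. The unique copy of $\K_\gamma$ in $\K[B]$ is spanned by
$\bar c_{11}^{\,\gamma_1}\cdots\bar c_{nn}^{\,\gamma_n}$. Hence
$\Ext^*_B(\K_\gamma,\K_\kappa\otimes I(\nu))$ has dimension $1$ if
$\gamma=\kappa+\nu$, and is zero otherwise.

Let $\dot I$ be the module $I(0)$ for the classical group $\dot B$. It is the
injective hull of the trivial module, and
\[
 \dot I^F\cong D_1(0,0)\otimes D_2(1,0)\otimes\dots\otimes D_n(n-1,0).
\]
We apply Lemma~\ref{periodic} and \eqref{hyper} to the $m$th factor for
$j=m-1,\dots,1$ in turn, and do this for each $m$. One dimensional tensor factors
may be moved to the left, by \cite[Proposition~7.1]{DSY}. We arrive at the modules
$\K_\kappa\otimes I(\nu)$ with
\[
 \kappa=\sum_{j<m}t_{jm}\epsilon_j,\qquad\nu=-\sum_{j<m}t_{jm}\epsilon_m,
\]
one for each family $(t_{jm})_{j<m}$ of elements of $\{t_0,t_1,\dots\}$. As
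$\kappa+\nu=\sum t_{jm}(\epsilon_j-\epsilon_m)$, we conclude that
\[
 \dim\Ext^*_B(\K_\gamma,\dot I^F)\le P(\gamma).
\]
The terms of the minimal injective resolution of the trivial $\dot B$-module are
direct sums of modules $\K_\nu\otimes\dot I$, and $\K_\nu\otimes\dot I$ occurs
$h(\nu)$ times in all. We pull this resolution back along $F$ and apply
\eqref{hyper} once more.
\end{proof}

\begin{corollary}\label{uniform}
(i) For fixed $p$ we have $\log b_q(N)\le(c_p+o(1))(\log N)^2$, uniformly in the
root of unity $q$.

(ii) We have $\log b_q(N)\le(c_2+o(1))(\log N)^2$, uniformly over all fields of
positive characteristic and all roots of unity $q$.
\end{corollary}

\begin{proof}
Put $u=n(n-1)/2$. Proposition~\ref{quantumupper} gives $b_q(N)\le(N+1)^ub(N)$, so
(i) follows from Theorem~\ref{growth}. This also proves (ii) for $p=2$ and $p=3$.
The case $q=1$ of the proposition says that $H(x)\ll P(x)H(x^p)$, and so
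$H(x)\ll\prod_{j\ge0}P(x^{p^j})$. By Lemma~\ref{count},
\[
 \log b(N)\le\frac{u}{2\log5}(\log N)^2+O(\log N),
\]
uniformly for $p\ge5$. Since $u\le2a$ and $\log5>2\log2$, the coefficient is less
than $c_2$.
\end{proof}

We now turn to lower bounds. Let $\chi_\lambda$ denote the Schur polynomial in $n$
variables.

\begin{proposition}\label{quantumlower}
Suppose that $\K$ is algebraically closed and $q\ne1$. For each $N$ there is a
$G$-module $Z_N$ with the following properties.

(i) The dimension of $Z_N$ is $\ell^{n(n-1)}\dim Y_N$. The entries of each of its
weights have sum $0$ and absolute value at most $\ell(N+n)$.

(ii) Let $M$ be a $G$-module with character $\chi_\lambda$, and suppose that
$\chi_\lambda(1,q,\dots,q^{n-1})\ne0$ in $\K$. Then
\[
 \dim\Ext^*_G(M,M\otimes Z_N)\ge\dim H^*(G,Z_N)=\dim H^*(\dot G,Y_N).
\]
\end{proposition}

\begin{proof}
Let $G_1$ be the kernel of $F$ and let $\St$ be the Steinberg module, which has
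highest weight $(\ell-1)(n-1,\dots,1,0)$ and dimension $\ell^{n(n-1)/2}$. We take
$Z_N=\St^*\otimes\St\otimes Y_N^F$, and (i) follows from Lemma~\ref{YN}. As a
$G_1$-module $\St$ is simple and injective, and for every $G$-module $X$ there is
a spectral sequence $H^i(\dot G,H^j(G_1,X))\Rightarrow H^{i+j}(G,X)$, see
\cite[Sections 3.1 and~3.2]{Book}. Hence $H^j(G_1,Z_N)$ is $Y_N$ for $j=0$ and is
zero for $j>0$. This gives the equality in (ii).

The square of the antipode of $\K[G]$ takes $c_{ij}$ to $q^{j-i}c_{ij}$,
see~\cite{Takeuchi}. So there is a $G$-module isomorphism $M^{**}\to M$ which is a
scalar on each weight space, and whose trace is a power of $q$ times
$\chi_\lambda(1,q,\dots,q^{n-1})$. This trace is the composite
\[
 \K\to M^*\otimes M^{**}\to M^*\otimes M\to\K
\]
formed with the coevaluation and evaluation maps. Thus $\K$ is a direct summand of
$M^*\otimes M$, and $H^*(G,Z_N)$ is a direct summand of
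$\Ext^*_G(M^*\otimes M,Z_N)\cong\Ext^*_G(M,M\otimes Z_N)$.
\end{proof}

\begin{corollary}
For a fixed field of characteristic $p$ and a fixed root of unity $q$ we have
$\log b_q(N)=(c_p+o(1))(\log N)^2$. The Yoneda algebra of the simple modules for
$S^+_{\K,q}(n,r)$ has dimension $\exp\bigl((c_p+o(1))(\log r)^2\bigr)$.
\end{corollary}

\begin{proof}
We may assume that $\K$ is algebraically closed. For $q=1$ the first statement is
Theorem~\ref{growth}. For $q\ne1$ we have $H^*(G,Z_N)=H^*(B,Z_N)$, by Kempf's
vanishing theorem \cite[Theorem~3.4]{Don96}. The dimension of this space is at
most $b_q(CN)\dim Z_N$, for some constant $C$. So the lower bound follows from
Propositions \ref{quantumlower} and~\ref{lower}, with $M=\K$, and the upper bound
is Corollary~\ref{uniform}. The second statement follows from \eqref{compare}.
Indeed, a difference of two elements of $\Lambda(n,r)$ has height at most $nr$,
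and each $\gamma\in Q^+$ of height at most $r$ is such a difference.
\end{proof}

\section{A vanishing theorem for Borel-Schur algebras}

In this section the field $\K$ and the non-zero element $q$ are arbitrary. We
adapt the argument of \cite[Section~6]{DSY} from induction to cohomology.

Let $\nu\in\zz^n$ and suppose that $m=\nu_{j+1}-\nu_j\ge1$. The proof of
\cite[Lemma~6.2]{DSY} provides an exact sequence $0\to\K_\nu\to X\to Q\to0$ in
which $R^i\ind_B^GX=0$ for all $i\ge0$, and $Q$ has the weights
\begin{equation}\label{weightsQ}
 \nu+k(\epsilon_j-\epsilon_{j+1}),\qquad0<k<m,
\end{equation}
each once. (For $m=1$ one takes $X=\K_\nu$. The construction does not require
$\nu$ to be polynomial.) It follows that $H^*(B,X)=0$, and hence that
\begin{equation}\label{shift}
 H^i(B,\K_\nu)\cong H^{i-1}(B,Q).
\end{equation}
We define
\[
 \phi(\nu)=|\nu_1|+\dots+|\nu_n|-\#\{j\mid\nu_j>0\}.
\]

\begin{theorem}\label{vanishing}
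If $\nu_1+\dots+\nu_n=0$ then $H^i(B,\K_\nu)=0$ for all $i>\phi(\nu)$.
\end{theorem}

\begin{proof}
We use induction on the non-negative integer $\phi(\nu)$. By \eqref{compare} and
the form of the bar resolution \cite[Theorem~8.6]{DSY}, we have $H^i(B,\K)=0$ for
$i>0$, and $H^*(B,\K_\nu)=0$ unless $\nu\in-Q^+$. So we may suppose that
$\nu\ne0$ and that its first non-zero entry is negative. Then
$\nu_j\le0<\nu_{j+1}$ for some $j$.

Let $\nu'$ be one of the weights~\eqref{weightsQ}. If $\nu_j=0$ then passing from
$\nu$ to $\nu'$ preserves the sum of the absolute values and creates one more
positive entry. If $\nu_j<0$ then it lowers that sum by at least two and removes
at most one positive entry. In both cases $\phi(\nu')<\phi(\nu)$, and the result
follows from~\eqref{shift}.
\end{proof}

\begin{corollary}\label{gldim}
For $r\ge1$ the global dimension of $S^+_{\K,q}(n,r)$ is at most $2r-1$, and it is
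equal to $2r-1$ if $n>r$.
\end{corollary}

\begin{proof}
For distinct $\lambda,\mu\in\Lambda(n,r)$ we have $\phi(\lambda-\mu)\le2r-1$, so
the bound follows from~\eqref{compare}.

We write $c^k$ for a string of $k$ entries equal to $c$. By \eqref{shift} and
induction on $k\ge1$, we have $H^*(B,\K_\nu)=0$ whenever $\nu$ has consecutive
entries $(c^k,c+k)$ or $(c-k,c^k)$. Now let $n>r$ and take
$\nu=r\epsilon_{r+1}-r\epsilon_1$. Omitting the final zeros, consider the sequence
of weights
\begin{gather*}
 (-r,0^{r-1},r),\ (-r,0^{r-2},r-1,1),\ \dots,\ (-r,1^r),\\
 (0,-(r-1),1^{r-1}),\ \dots,\ (0^{r-1},-1,1),\ (0^{r+1}).
\end{gather*}
Each term is one of the weights \eqref{weightsQ} for the preceding term, and all
the other weights \eqref{weightsQ} contain one of the two strings above. There are
$2r-1$ steps, so $H^{2r-1}(B,\K_\nu)\cong H^0(B,\K)\ne0$.
\end{proof}

\section{General coefficient rings}

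We now construct the small resolutions. We need two facts from commutative
algebra. Finitely generated projective modules over $\Z=\zz[t,t^{-1}]$ are
free~\cite{Swan}. A finitely generated module over a Noetherian ring of dimension
$k$, whose fibres at all maximal ideals have dimension at most $\beta$, can be
generated by $\beta+k$ elements~\cite{Forster}.

\begin{lemma}\label{small}
Let $R$ be $\Z$ or a field. Let $C$ be a bounded chain complex of finitely
generated free $R$-modules, in non-negative degrees. Suppose that, for every
quotient field $\K=R/\mathfrak m$ by a maximal ideal, we have
$\dim H_i(\K\otimes_RC)\le\beta_i$ for $0\le i\le d$ and $H_i(\K\otimes_RC)=0$ for
$i>d$. Then $C$ is homotopy equivalent to a complex $C'$ of free modules, in
degrees $0,\dots,d$, such that $C'_i$ has rank at most
$\sum_{j\le i}(\beta_j+2)$.
\end{lemma}

\begin{proof}
If $C$ has a non-zero term in degree greater than $d$, then its highest
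differential is injective on every fibre, and so is a split injection. After
removing contractible summands we may therefore suppose that $C$ lies in degrees
$0,\dots,d$. We argue by induction on $d$, the case $d=0$ being clear.

Let $d>0$. There is a free module $C'_0$ of rank at most $\beta_0+2$, placed in
degree $0$, and a chain map $C'_0\to C$ which is surjective on $H_0$. The mapping
cone has $H_0=0$, so it is homotopy equivalent to a complex $D$ of free modules in
degrees $1,\dots,d$. By the long exact sequence, the fibres of $D$ have homology
of dimension at most $\beta_1+\beta_0+2$ in degree $1$, and at most $\beta_i$ in
each degree $i>1$. By induction $D$ is homotopy equivalent to a complex $D'$, in
degrees $1,\dots,d$, whose ranks satisfy the required bounds. The triangle
$C'_0\to C\to D'\to C'_0[1]$ shows that $C$ is homotopy equivalent to a complex
with terms $C'_0,D'_1,\dots,D'_d$.
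\end{proof}

Let $\lambda\in\Lambda^+(n,r)$, with $r\ge1$. We write $X^+$ for the part in
non-negative degrees of the normalised bar resolution of the rank-one module
$R_\lambda$ over $S^+=S^+_{R,q}(n,r)$. By \cite[Theorems 8.6 and~8.7]{DSY}, the
complex $X^+$ is bounded, its terms are finite direct sums of modules
$S^+\xi_\mu$ with $\mu\trianglerighteq\lambda$, and
\[
 X=S_{R,q}(n,r)\otimes_{S^+}X^+
\]
is a resolution of $W_\lambda$. These constructions commute with base change.
Every projective resolution of $W_\lambda$ is homotopy equivalent to $X$, and so
remains a resolution after base change. In particular
\begin{equation}\label{basechange}
 \sigma_{R',q'}(\lambda)\le\sigma_{R,q}(\lambda)
\end{equation}
whenever there is a ring homomorphism $R\to R'$ taking $q$ to $q'$.

\begin{proposition}\label{construct}
Let $R$ be $\Z$ or a field. Suppose that $b_q(nr)\le\beta$ for every quotient of
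$R$ by a maximal ideal. Then $W_\lambda$ has a resolution of length less than $2r$
and of size at most $4r^2(r+1)^n(\beta+2)$, involving only the modules
$S_{R,q}(n,r)\xi_\mu$ with $\mu\trianglerighteq\lambda$.
\end{proposition}

\begin{proof}
The $R$-module $\Hom_{S^+}(S^+\xi_\mu,S^+\xi_\nu)=\xi_\mu S^+\xi_\nu$ is zero
unless $\mu\trianglerighteq\nu$, and is $R\xi_\mu$ if $\mu=\nu$. List the
compositions which dominate $\lambda$ as $\mu^1,\mu^2,\dots$, in an increasing
order refining the dominance order. The summands of types $\mu^1,\dots,\mu^j$ form
a subcomplex $X^+(j)$ of $X^+$, and
\[
 X^+(j)/X^+(j-1)\cong S^+\xi_{\mu^j}\otimes_RC(\mu^j),\qquad
 C(\mu)=R_\mu^*\otimes_{S^+}X^+ .
\]
Let $\K$ be a quotient of $R$ by a maximal ideal. Then $H_i(\K\otimes_RC(\mu))$ is
dual to the group $\Ext^i(\K_\lambda,\K_\mu)$ for the Borel-Schur algebra over
$\K$. It has dimension at most $\beta$, by \eqref{compare}, and is zero for
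$i\ge2r$, by Corollary~\ref{gldim}. By Lemma~\ref{small}, the complex $C(\mu)$ is
homotopy equivalent to a complex $C'(\mu)$ of free modules, in degrees
$0,\dots,2r-1$, of total rank at most $4r^2(\beta+2)$.

Now $X^+(j)$ is the mapping cone of a chain map
\[
 S^+\xi_{\mu^j}\otimes_RC(\mu^j)[-1]\to X^+(j-1).
\]
The homotopy type of a cone is unchanged if we replace the source and target by
homotopy equivalent complexes, and transport the map. By induction on $j$ it
follows that $X^+$ is homotopy equivalent to a complex whose $i$th term is
$\bigoplus_\mu S^+\xi_\mu\otimes_RC'(\mu)_i$. We induce this complex to
$S_{R,q}(n,r)$. The result is homotopy equivalent to $X$, and so resolves
$W_\lambda$. Finally, there are at most $(r+1)^n$ compositions $\mu$.
\end{proof}

\begin{proposition}\label{optimal}
Let $\K$ be a field of characteristic $p>0$ and let $r\ge3$. The implied constants
below depend only on $n$ and $p$.

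(i) Let $p^v$ be the largest power of $p$ dividing $\dim W_\lambda$. If
$\lambda_n\ge3$ then
\[
 \log\sigma_{\K,1}(\lambda)\ge c_p(\log\lambda_n)^2-O\bigl((v+\log\log r)\log r\bigr).
\]

(ii) Let $q\in\K$ have finite order $\ell>1$, and suppose that
$\chi_\lambda(1,q,\dots,q^{n-1})\ne0$. If $N=\lfloor\lambda_n/\ell\rfloor-n$ is at
least $3$ then
\[
 \log\sigma_{\K,q}(\lambda)\ge c_p(\log N)^2-O(\log r\log\log r).
\]
\end{proposition}

\begin{proof}
By \eqref{basechange} we may assume that $\K$ is algebraically closed. Extension
groups between polynomial modules of degree $r$ are the same for $G$ as for the
Schur algebra \cite[Section~4]{Don96}. For such a module $V$ we have
$\Hom(S_{\K,q}(n,r)\xi_\mu,V)=\xi_\mu V$. Computing with a smallest resolution, we
get
\begin{equation}\label{test}
 \dim\Ext^*_G(W_\lambda,V)\le\sigma_{\K,q}(\lambda)\dim V .
\end{equation}
The character of $W_\lambda$ is $\chi_\lambda$, so every entry of every weight of
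$W_\lambda$ is at least $\lambda_n$. In case (i) let
$V=W_\lambda\otimes Y_{\lambda_n}$, and in case (ii) let
$V=W_\lambda\otimes Z_N$. All weights of $V$ lie in $\Lambda(n,r)$, so $V$ is
polynomial of degree $r$, by \cite[Lemma~4.2]{DSY}. The dimension of $V$ is
bounded by a polynomial in $r$, since in case (ii) we have $\ell\le r$. Now (i)
follows from \eqref{test} and Proposition~\ref{lower}, with $M=W_\lambda$. Part
(ii) follows from \eqref{test}, Proposition~\ref{quantumlower} and the case $M=\K$
of Proposition~\ref{lower}.
\end{proof}

We say that a statement holds for \emph{almost all} $\lambda$ if it holds on
subsets of $\Lambda^+(n,r)$ whose proportion tends to $1$ as $r\to\infty$.

\begin{theorem}\label{main}
Fix $n\ge2$ and put $c_p=\lfloor n^2/4\rfloor/(2\log p)$. Let
$\lambda\in\Lambda^+(n,r)$ and let $r\to\infty$.

(i) Uniformly in $\lambda$, we have
\[
 c_2\bigl(\log(1+\lambda_n)\bigr)^2-O(\log r\log\log r)
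 \le\log\sigma_{\Z,t}(\lambda)\le(c_2+o(1))(\log r)^2 .
\]
In particular $\log\sigma_{\Z,t}(\lambda)=(c_2+o(1))(\log r)^2$ whenever
$\lambda_n=r^{1-o(1)}$.

(ii) Fix a field $\K$ of characteristic $p>0$ and a root of unity $q\in\K$. Then
$\log\sigma_{\K,q}(\lambda)\le(c_p+o(1))(\log r)^2$. Equality holds whenever
$\lambda_n=r^{1-o(1)}$ and $\chi_\lambda(1,q,\dots,q^{n-1})\ne0$ in $\K$.

(iii) For almost all $\lambda$ we have
\[
 \log\sigma_{\zz,1}(\lambda)=(c_2+o(1))(\log r)^2,\qquad
 \log\sigma_{\K,1}(\lambda)=(c_p+o(1))(\log r)^2 .
\]
All the upper bounds are attained by resolutions of length less than $2r$.
\end{theorem}

\begin{proof}
The quotients of $\Z$ by its maximal ideals are finite fields, and in each of them
the image of $t$ is a root of unity. So the upper bounds follow from
Proposition~\ref{construct}, Corollary~\ref{uniform} and base change. The lower
bound in (ii) is immediate from Proposition~\ref{optimal}, since for $q=1$ the
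hypothesis says that $v=0$.

For the remaining lower bounds we put
\[
 D=\prod_{i<j}(\lambda_i-\lambda_j+j-i).
\]

(i) Let $\ell$ be the smallest prime which does not divide $n!\,D$. Then $\ell$ is
odd and $\ell>n$. As $n!\,D$ has $O(\log r)$ prime factors, we have
$\ell=O((\log r)^2)$. Let $q$ be an element of order $\ell$ in a field $\K$ of
characteristic $2$. Up to a power of $q$, the value
$\chi_\lambda(1,q,\dots,q^{n-1})$ is
\[
 \prod_{i<j}\frac{1-q^{\lambda_i-\lambda_j+j-i}}{1-q^{j-i}},
\]
which is not zero. If $\lambda_n\le(\log r)^3$ there is nothing to prove.
Otherwise, for large $r$, the integer $N=\lfloor\lambda_n/\ell\rfloor-n$ is at
least $3$, and $\log N=\log(1+\lambda_n)-O(\log\log r)$. The bound now follows
from \eqref{basechange} and Proposition~\ref{optimal}(ii), in which the implied
constant is independent of $\ell$.

(iii) The number of elements of $\Lambda^+(n,r)$ is of order $r^{n-1}$. Let $p^k$
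be the least power of $p$ exceeding $\log r$. We discard the partitions with
$\lambda_n<r/\log r$, and those for which $p^k$ divides one of the factors of $D$.
If $p^k$ divides $\lambda_i-\lambda_j+j-i$, and the other $n-2$ parts are given,
then $\lambda_j$ lies in one of at most two classes modulo $p^k$. So
$O(r^{n-1}/\log r)$ partitions are discarded. For the others
$v=O(\log\log r)$, because $\dim W_\lambda$ divides $D$. The second formula
follows from Proposition~\ref{optimal}(i). The first follows from the second, with
$p=2$, and~\eqref{basechange}.
\end{proof}

\begin{remark}
Over a field, the estimates of Theorem~\ref{main} also hold for the number
$\sum_L\dim\Ext^*_G(W_\lambda,L)$ of indecomposable summands in the minimal
projective resolution of $W_\lambda$, where $L$ runs over the simple polynomial
modules of degree $r$. By \eqref{test} this number is at most
$\sigma_{\K,q}(\lambda)$ times a polynomial in $r$. On the other hand, passing to
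composition factors shows that \eqref{test} remains true with this number in place
of $\sigma_{\K,q}(\lambda)$.
\end{remark}

\section{The Hecke algebra and co-Specht modules}

Let $\hecke_{R,q}$ be the Hecke algebra of the symmetric group of degree $r$. We
write $M^\mu$ for its permutation modules and $S^\lambda$ for its Specht modules.
The complex of Boltje and Maisch resolves $\Hom_R(S^\lambda,R)$ by direct sums of
the modules $\Hom_R(M^\mu,R)$. It has a summand for each chain of compositions
strictly dominating $\lambda$, and so has at least $2^{\lambda_2}$ summands.

\begin{corollary}
Fix $n\ge2$ and let $\lambda$ be a partition of $r$ with at most $n$ parts. The
co-Specht module $\Hom_\Z(S^\lambda,\Z)$ for $\hecke_{\Z,t}$ has a resolution of
length less than $2r$, by direct sums of modules $\Hom_\Z(M^\mu,\Z)$ with
$\mu\trianglerighteq\lambda$, in which the total number of summands is at most
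\[
 r^{(\lfloor n^2/4\rfloor/2+o(1))\log_2r}.
\]
It is homotopy equivalent to the resolution of Boltje and Maisch, and it
specialises to a resolution for every commutative ring $R$ and every unit $q$.
\end{corollary}

\begin{proof}
Let $n'=\max(n,r)$ and regard $\lambda$ as an element of $\Lambda^+(n',r)$. A
composition which dominates $\lambda$ has no non-zero entry beyond the $n$th. For
such compositions the spaces $\xi_\mu S^+\xi_\nu$, and the products between them,
are the same for $n'$ as for $n$. So the complexes $C(\mu)$ in the proof of
Proposition~\ref{construct} are unchanged. That proof therefore gives a resolution
over $S_{\Z,t}(n',r)$, homotopy equivalent to $X$, which satisfies the bounds on
size and length in Theorem~\ref{main}(i). We apply the Schur functor. By
\cite[Section~9]{DSY} it takes $S_{\Z,t}(n',r)\xi_\mu$ to $\Hom_\Z(M^\mu,\Z)$, and
$X$ to the resolution of Boltje and Maisch. The latter is a resolution for every
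pair $(R,q)$, by \cite[Theorem~9.3]{DSY}, and homotopy equivalences are preserved
by base change.
\end{proof}

\end{document}
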